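# Limits on the Spin-Curvature Acceleration of Particles Escaping from a Kerr Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the contribution of the spin-curvature coupling to the terminal Lorentz factor of a test particle that escapes from a Kerr black hole. The bound covers every timelike escaping orbit, spin direction and energy, and is derived from the untruncated pole-dipole equations. For a small Møller radius $\rho$, the fractional contribution is at most $(Mr_{\rm ph}/r_+^2)^{3/2}\rho/M$ to leading order, where $r_+$ and $r_{\rm ph}$ are the radii of the horizon and the retrograde photon orbit. The coefficient is optimal and ranges from $3\sqrt3/8$ for a Schwarzschild hole to $8$ for a maximal Kerr hole. We also find the greatest speed that the coupling can give to initially bound matter, and we extend the bounds to small bodies with higher multipole moments.

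## I. INTRODUCTION

This Letter determines how much of the energy of a clump of matter leaving a rotating black hole can come from the coupling of its spin to curvature. We set $G=c=1$ and use signature $+2$.

A pole-dipole particle with momentum $P^\mu$, spin tensor $S^{\mu\nu}$ and tangent $u^\mu=dx^\mu/d\tau$ obeys the Mathisson-Papapetrou-Dixon equations [1, 2]

$$\frac{DP^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\alpha\beta}u^\nu S^{\alpha\beta},\qquad \frac{DS^{\mu\nu}}{d\tau}=P^\mu u^\nu-P^\nu u^\mu,\tag{1}$$

$$S^{\mu\nu}P_\nu=0.\tag{2}$$

The parameter $\tau$ is arbitrary, and $P$ and $u$ are taken to be timelike and future directed. The mass $m$, the spin magnitude $s_0$ and the Møller radius $\rho=s_0/m$ are constant.

Van Putten [3] proposed that this coupling ejects blobs along the rotation axis of a Kerr black hole. Chicone, Mashhoon and Punsly [4] concluded that it is not an important driver of jets. Their evidence was a numerical integration, at first order in the spin and in truncated Fermi coordinates, for a particle moving along the axis with its spin along the axis. The axial spin energy goes back to Wald [5]. Exact results are also known for equatorial motion with aligned spin [6], including energy limits for collisions [7]. Generic orbits have been solved to first order in the spin [8].

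These results do not give a bound for all orbits and energies. Off the axis, the force in the particle's frame can grow as the square of the Lorentz factor [9], and at high energy the worldline can become spacelike even for small spin [10]. An expansion in $\rho$ is therefore not automatically uniform in the energy.

We obtain such a bound here. Let $\xi=\partial_t$ and let $e=-\xi\cdot P/m$ be the specific orbital energy. It is the terminal Lorentz factor of a spinless particle that escapes from the same event with the same momentum. If the spinning particle escapes with terminal Lorentz factor $\gamma$, then $\gamma-e$ is the entire effect of the spin on its energy. We prove that, for $\rho/M$ below an absolute constant,

$$\frac{|\gamma-e|}{\gamma}\le\left(\frac{Mr_{\rm ph}}{r_+^2}\right)^{3/2}\frac{\rho}{M}\left[1+C\frac{\rho}{M}\ln\frac{M}{\rho}\right],\tag{3}$$

and that the leading coefficient cannot be lowered. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. They do not depend on the rotation $0\le a\le M$ of the hole, on the orbit, or on the energy.

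Section II computes the spin energy. Section III estimates the spin-curvature force uniformly in the energy, and section IV turns this estimate into equations for the orbit. The main theorem and its optimality are proved in section V. Section VI treats higher multipoles, and section VII discusses the consequences for jets. We put $M=1$ in the derivations and restore it in the results.

## II. SPIN ENERGY

In Boyer-Lindquist coordinates let $z=a\cos\theta$, $\Sigma=r^2+z^2$ and $\Delta=r^2-2r+a^2$. We work in the exterior $r>r_+\ge1$. Carter's orthonormal frame $\lambda_a$ [11] is dual to

$$\vartheta^0=A(dt-a\sin^2\theta\,d\phi),\quad\vartheta^1=\frac{dr}{A},\quad\vartheta^2=\sqrt\Sigma\,d\theta,\quad\vartheta^3=\frac{\sin\theta}{\sqrt\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right],$$

where $A=\sqrt{\Delta/\Sigma}$. With $B=a\sin\theta/\sqrt\Sigma$ we have $\xi=A\lambda_0-B\lambda_3$.

Put $U=P/m$, and let $U_\perp=(U_2,U_3)$ be its transverse part. Define

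$$\Gamma=\sqrt{1+U_\perp^2},\qquad U^0=\Gamma\cosh\psi,\qquad U_1=\Gamma\sinh\psi,\qquad \ell^2=\Sigma U_\perp^2+z^2.$$

For a geodesic, $\ell^2$ is Carter's constant. We also need

$$\kappa=\sqrt{r^2+\ell^2}=\sqrt\Sigma\,\Gamma,\qquad N(r,\ell)=\sqrt\Delta\,\kappa,\qquad \Pi=\sqrt{\Sigma\Delta}\,U^0=N\cosh\psi.$$

Since $e=AU^0+BU_3$,

$$N\le\Pi=\Sigma e-a\sin\theta\sqrt\Sigma\,U_3.\tag{4}$$

By (2), $S/m={*W}$ with $W=U\wedge\sigma$, where $\sigma\cdot U=0$ and $\sigma\cdot\sigma=\rho^2$. Let the *boosted frame* $\hat\lambda_a$ be Carter's frame boosted radially with rapidity $\psi$. In it, $U=\Gamma\hat\lambda_0+|U_\perp|n$ for a transverse unit vector $n$. If $n'$ is a transverse unit vector normal to $n$, then

$$\sigma=s_1\hat\lambda_1+s_2n'+s_3\left(|U_\perp|\hat\lambda_0+\Gamma n\right),\qquad s_1^2+s_2^2+s_3^2=\rho^2.\tag{5}$$

It follows that all boosted components of $W$ are at most $C\rho\Gamma$ in magnitude, and that

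$$W^{01}=\Gamma s_1,\qquad W^{23}=\pm|U_\perp|s_2.\tag{6}$$

The energy $E=-\xi\cdot P-\frac12S^{\mu\nu}\nabla_\mu\xi_\nu$ is conserved [2]. The two-form $\nabla_\mu\xi_\nu$ equals

$$\frac{r^2-z^2}{\Sigma^2}\,\vartheta^0\wedge\vartheta^1-\frac{2rz}{\Sigma^2}\,\vartheta^2\wedge\vartheta^3.$$

Equation (6) and the Cauchy-Schwarz inequality then give

$$\left|\frac Em-e\right|\le\rho\,b,\qquad b^2=\frac{U_\perp^2}{\Sigma^2}+\frac{4r^2z^2}{\Sigma^4}=\frac{\ell^2-z^2+4r^2z^2/\Sigma}{\Sigma^3},\tag{7}$$

with equality for a suitable spin direction. For any $L\ge r$ we have $L^2+3z^2\le L^2(1+z^2/r^2)^3$, so

$$b\le\frac{\max(\ell,r)}{r^3}.\tag{8}$$

Also $b\le\Gamma/\Sigma$, and $e\ge(A-B)\Gamma$. Hence, for spin of any size,

$$\left|\frac Em-e\right|\le\frac{\rho M e}{r(\sqrt\Delta-a)}\qquad(r>2M).\tag{9}$$

We say that the particle *escapes* if it stays in the exterior and $r\to\infty$. In that case (9) shows that $e\to E/m$. Thus $\gamma=E/m\ge1$ is its terminal Lorentz factor.

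Inside the ergoregion, $e$ can stay fixed while $\ell$ and $b$ become arbitrarily large, so no pointwise bound like (9) exists there. We must use the fact that the particle escapes, and this requires control of its motion.

## III. SPIN-CURVATURE FORCE

Regard two-forms as matrices and put $F_{\mu\nu}=\frac12R_{\mu\nu\alpha\beta}W^{\alpha\beta}$. In vacuum the curvature commutes with the dual, so (1) gives

$$f:=\frac{DU}{d\tau}=-({*F})u.$$

Differentiating (2) gives $u=-(U\cdot u)U+({*W})({*F})u$. Therefore $\sigma\cdot u=0$ and $Wu=-(U\cdot u)\sigma$. We use the identity $({*W})({*F})=FW-\frac12\operatorname{tr}(FW)I$, in which $\operatorname{tr}(FW)=-2U\cdot F\sigma$. The result is the known momentum-velocity relation [6, 12] in the form

$$(1-U\cdot X)\,u=-(U\cdot u)(U+X),\qquad X=F\sigma.\tag{10}$$

Because $u$ is timelike, $U+X$ is timelike or zero.

The Kerr curvature is of type D in Carter's frame and is invariant under radial boosts [13]. Explicitly,

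$$F=(\alpha+\beta\,{*})(W-3W_\parallel),\qquad W_\parallel=W^{01}\lambda_0\wedge\lambda_1+W^{23}\lambda_2\wedge\lambda_3,$$

where $\alpha^2+\beta^2=\Sigma^{-3}\le1$. Since $W\sigma=\rho^2U$ and $({*W})\sigma=0$,

$$X=\alpha\rho^2U+F_1\sigma,\qquad F_1=p_1\lambda_0\wedge\lambda_1+p_2\lambda_2\wedge\lambda_3.\tag{11}$$

Put $p^2=p_1^2+p_2^2$ and $w^2=(W^{01})^2+(W^{23})^2$. Then $p\le3w$, and $w\le\rho\Gamma$ by (6).

A direct estimate gives only $X=O(\rho^2\Gamma^2)$, which is large compared with $U$ at high energy. The timelike condition improves this. We have

$$(F_1\sigma)^2=p^2\sigma_\perp^2-p_1^2\rho^2,\qquad|U\cdot F_1\sigma|\le pw.$$

For $\rho<1/4$, the inequality $(U+X)^2\le0$ therefore implies

$$p^2\sigma_\perp^2\le4+4pw+p^2\rho^2\le4+21\rho^2\Gamma^2.$$

If $\rho\Gamma\ge1$, this gives $p|\sigma_\perp|\le5\rho\Gamma$. If $\rho\Gamma\le1$, the same bound holds because $|\sigma_\perp|\le\rho\Gamma$ and $p\le3\rho\Gamma$.

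In the boosted frame, (5) gives $|\sigma^0|\le|\sigma_\perp|$ and $|\sigma^1|\le\rho$. Inserting these bounds in (11), we find

$$|X^0|\le4\rho\Gamma,\qquad|X^1|\le5\rho\Gamma,\qquad|X_\perp|\le6\rho\Gamma.$$

In particular $U+X$ is nonzero and future directed, and we may choose $\tau$ so that $u=U+X$. The boosted components of ${*F}$ are at most $C\rho\Gamma$. We have proved that, in the boosted frame,

$$u=U+X,\qquad|X^a|\le C\eta\Gamma,\qquad|f^a|\le C\eta\Gamma^2,\tag{12}$$

with $\eta=\rho$. No restriction on the energy was needed.

## IV. MOTION IN THE CARTER FRAME

We now assume only (12), for some small $\eta$. Write $U^\pm=U^0\pm U_1=\Gamma\exp(\pm\psi)$, and use the same notation for other vectors and forms. Undoing the boost, (12) gives

$$|X^\pm|\le C\eta U^\pm,\qquad|X_\perp|\le C\eta\Gamma,\qquad|f^\pm|\le C\eta\Gamma U^\pm.\tag{13}$$

Cartan's structure equations yield the following connection forms, where $\omega^\pm{}_j=\omega^0{}_j\pm\omega^1{}_j$:

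$$\omega^0{}_1=(\partial_rA)\vartheta^0-\frac{rB}{\Sigma}\vartheta^3,$$

$$\omega^\pm{}_2=-\frac{zB}{\Sigma}\vartheta^\pm-\frac A\Sigma(z\vartheta^3\pm r\vartheta^2),\qquad\omega^\pm{}_3=\mp\frac{rB}{\Sigma}\vartheta^\pm+\frac A\Sigma(z\vartheta^2\mp r\vartheta^3).$$

The equation $DU/d\tau=f$ implies

$$\frac{d\ln U^\pm}{d\tau}=\frac{f^\pm}{U^\pm}\mp\omega^0{}_1(u)-\sum_{j=2,3}\frac{\omega^\pm{}_j(u)\,U_j}{U^\pm}.\tag{14}$$

Define $\chi\in(-\pi/2,\pi/2)$ by $\sin\chi=\tanh\psi$. Then $\cos\chi=\Gamma/U^0=N/\Pi$ and $d\chi=\cos\chi\,d\psi$. A prime denotes $d/d\nu=\Sigma\,d/d\tau$. We also set

$$h=\frac{r-1}{\sqrt\Delta},\qquad N_r=\frac{\partial N}{\partial r}=h\kappa+\frac{r\sqrt\Delta}{\kappa}.$$

Since $\Delta=(r-1)^2-(1-a^2)$, the function $h$ is nonincreasing and $h\ge1$.

The geodesic part of (14), obtained by setting $X=f=0$, is

$$\frac{d\ln\Gamma}{d\tau}=\frac{zBU_2}{\Sigma}-\frac{rAU_\perp^2U_1}{\Sigma\Gamma^2},\qquad\frac{d\psi}{d\tau}=-(\partial_rA)U^0+\frac{2rBU_3}{\Sigma}+\frac{rAU_\perp^2U^0}{\Sigma\Gamma^2}.$$

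These equations reduce to $\ell'=0$ and $\chi'=2re\cos\chi-N_r$.

The remaining terms are linear in $X$ and $f$. For $r\le6$ we have $A,B\le1$, $1\le\Sigma\le37$ and $|\partial_rA|\le2h$. Using (13) and $U^+U^-=\Gamma^2$, we obtain

$$|\omega^0{}_1(X)|\le C\eta hU^0,\qquad\frac{|\omega^\pm{}_j(X)U_j|}{U^\pm}\le C\eta(\Gamma+AU^\mp).$$

Here $AU^\mp\le2\Pi$. The term $\omega^0{}_1$ cancels from $d\ln\Gamma/d\tau$, and $X$ changes $r$ and $\theta$ at rates no greater than $C\eta(\Gamma+\Pi)$. The remainder in $d\psi/d\tau$ is at most $C\eta hU^0$. Since $\ell^2=\Sigma\Gamma^2-r^2$, it follows that for $r\le6$

$$|(\ell^2)'|\le C\eta\Gamma^2(\Gamma+\Pi),\qquad|\chi'-2re\cos\chi+N_r|\le C\eta h\Gamma.\tag{15}$$

These are inequalities between smooth scalars, so they extend to the axis by continuity.

## V. ESCAPE FROM THE KERR FIELD

We show that an escaping particle cannot have $\ell$ much above its value on a retrograde circular geodesic of the same energy. A particle with larger $\ell$ is confined behind the centrifugal barrier, and the spin cannot remove the excess before it falls in.

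### A. The barrier

For each $\gamma\ge1$ there is an unstable retrograde circular equatorial geodesic of specific energy $\gamma$ [14]. Let $r_c(\gamma)=x^2$ be its radius and $\ell_c(\gamma)$ its value of $\ell$. Then

$$\gamma=\frac{x^3-2x-a}{x^{3/2}\sqrt{x^3-3x-2a}},\qquad\ell_c=\frac{x^{3/2}(x+a)}{\sqrt{x^3-3x-2a}}.\tag{16}$$

As $\gamma$ increases from $1$ to $\infty$, $r_c$ decreases from $r_{\rm mb}=(1+\sqrt{1+a})^2<6$ to $r_{\rm ph}=2+2\cos(\frac23\arccos a)\ge3$.

The inequality $\ell_c\ge\gamma r_c$ is equivalent to $(x+1)(x^2-2x-a)\le0$. It therefore holds, with equality at $\gamma=1$; in particular $\ell_c(1)=r_{\rm mb}$. The radial potential has a double root at $r_c$, so it factors as

$$(r^2\gamma+a\ell_c)^2-N(r,\ell_c)^2=r(r-r_c)^2\left[(\gamma^2-1)r+\frac{2\ell_c^2}{r_c^2}\right].\tag{17}$$

Hence $D(r):=r^2\gamma+a\ell_c-N(r,\ell_c)$ is nonnegative and has a double zero at $r_c$. At $r_{\rm ph}$ we have $\sqrt\Delta=\sqrt{r_{\rm ph}}+a$, and $D(r_{\rm ph})\ge0$ gives

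$$3\gamma\le\gamma r_c\le\ell_c\le\gamma r_{\rm ph}^{3/2}\le8\gamma.\tag{18}$$

By (16), $\ell_c/\gamma\to r_{\rm ph}^{3/2}$ as $\gamma\to\infty$. Equations (17) and (18) also give

$$D(r)\le C\ell_c(r_c-r)^2\qquad(r\le r_c).\tag{19}$$

We need three properties of $N$. When $\ell\ge r$ we have $\kappa^2\ge2r^2$ and $\ell/\kappa\ge1/\sqrt2$, so

$$\partial_\ell N_r=\frac\ell\kappa\left(h-\frac{r\sqrt\Delta}{\kappa^2}\right)\ge\frac h3.\tag{20}$$

If in addition $r\ge5/2$, then $\Delta\ge5/4+a^2$ and

$$\partial_\ell N-a\ge\sqrt{\Delta/2}-a\ge\frac1{20}.\tag{21}$$

For the third property take $\ell=\ell_c$ and $r\le r_c$, and write

$$H=\frac{N_r}{2r}=\frac12\left[Y+\frac{1-1/r}{Y}\right],\qquad Y=\frac{h\kappa}{r}\ge\sqrt2.$$

We have $Y_r/Y\le-\ell_c^2/(r\kappa^2)\le-1/(2r)$. Therefore

$$2H_r\le-\frac1{2r}\left(\frac Y2+\frac1{rY}\right)+\frac1{r^2Y}\le-\frac{(r-1)Y}{4r^2}\le-\frac{(r-1)\ell_c}{4r^3}.$$

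Since $H(r_c)=\gamma$ and $3\le r_c<6$, integration gives

$$N_r(r,\ell_c)-2r\gamma\ge c\,\ell_c(r_c-r)\qquad(r_+<r\le r_c).\tag{22}$$

Finally, differentiating $D(r_c)=0$ with respect to $\gamma$ and using (21), we find

$$0<\frac{d\ell_c}{d\gamma}=\frac{r_c^2}{\partial_\ell N-a}\le C.\tag{23}$$

### B. The main bound

In this subsection we assume (12), together with $\rho\le\eta\le1/6$ and $E/m\le\gamma$ for a fixed $\gamma\ge1$.

Suppose that $\ell\ge\max(r,3\gamma)$ at some event. Then (7) and (8) give $e\le\gamma+\eta\ell/r^3\le\ell/2$. In (4) we use $\sqrt\Sigma\,|U_3|\le\ell$ and $\sin\theta\le1-\frac12\cos^2\theta$ to get

$$\Pi\le r^2e+a\ell+a\cos^2\theta\left(ae-\frac\ell2\right)\le r^2e+a\ell.$$

Thus

$$N(r,\ell)\le\Pi\le r^2\gamma+a\ell+\frac{\eta\ell}{r}.\tag{24}$$

*Outside the barrier.* Let $r\ge r_c$, and suppose that $y=\ell/r$ exceeds $y_c=\ell_c/r_c\ge\gamma$. Dividing (24) by $r^2$ gives

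$$V(r,y):=\frac{\sqrt\Delta}{r}\sqrt{1+y^2}-\frac{ay}{r}\le\gamma+\frac{\eta y}{9}.$$

The function $V$ increases with $r$, and $V(r_c,y_c)=\gamma$. Moreover $\partial_yV\ge1/\sqrt6-1/3>1/14$ for $r\ge3$ and $y\ge1$. Hence $y-y_c\le2\eta y$, and

$$\ell\le(1+3\eta)\,\ell_c\,\frac{r}{r_c}\qquad(r\ge r_c).\tag{25}$$

*Inside the barrier.* Let $\delta=C_0\eta$, where $C_0\ge40$ is an absolute constant fixed below and $\eta$ is so small that $\delta\le1$. Consider an arc of the worldline on which

$$r\le r_c,\qquad\ell\ge(1+\delta)\ell_c.\tag{26}$$

On this arc $\ell-\ell_c\ge\delta\ell/2$ and $\Gamma\le\sqrt2\,\ell$, while $\Pi\le C\ell$ by (24). The first inequality in (15) becomes

$$|(\ln\ell)'|\le C\eta\ell.\tag{27}$$

The second inequality in (15), combined with $e\cos\chi\le\gamma+\eta\ell$, (20) and (22), gives

$$\chi'\le-c\,\ell_c(r_c-r)-h\left[\frac{\ell-\ell_c}{3}-C\eta\ell\right].$$

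The constant $C$ here does not depend on $C_0$. We choose $C_0\ge12C$, so that

$$\chi'\le-c\,\ell_c(r_c-r)-\frac{\ell-\ell_c}{6}.\tag{28}$$

We next show that $|\chi|\le C(r_c-r)$. This is immediate for $r\le5/2$. For $r\ge5/2$, equations (24) and (21) give

$$\Pi(1-\cos\chi)=\Pi-N\le D(r)+\eta\ell-\frac{\ell-\ell_c}{20}\le D(r).$$

In this range $\Pi\ge N\ge\ell_c$, and $1-\cos\chi\ge\chi^2/3$. The claim follows from (19).

Since $|\chi|<\pi/2$, we have $\ell|\chi|\le\ell_c|\chi|+\frac\pi2(\ell-\ell_c)$. Inequality (28) therefore implies

$$\chi'\le-c\,\ell\,(|\chi|+\delta).$$

Thus $\chi$ decreases along the arc, and

$$\int\ell\,d\nu\le C\int_{-\pi/2}^{\pi/2}\frac{d\chi}{|\chi|+\delta}\le C\ln\frac1\eta.\tag{29}$$

By (27), $\ln\ell$ changes by at most $C\eta\ln(1/\eta)$ on any arc that satisfies (26).

Now follow an escaping particle from an event that satisfies (26). It must later reach $r_c$, where (25) gives $\ell<(1+\delta)\ell_c$. So the arc (26) ends at an event with $\ell=(1+\delta)\ell_c$, and the initial value of $\ell$ exceeds this by at most the factor just found. Together with (25), this shows that everywhere on an escaping worldline

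$$\ell\le\left[1+C\eta\ln\frac1\eta\right]\ell_c\max\left(1,\frac r{r_c}\right).\tag{30}$$

The right side is at least $r$. We insert it in (7) and (8), with $\eta=\rho$ and $\gamma=E/m$, and obtain our main result.

**Theorem 1.** *There are absolute constants $\eta_0>0$ and $C$ with the following property. Let $0\le a\le M$ and $0<\rho\le\eta_0M$. Along every timelike escaping solution of (1) and (2) with terminal Lorentz factor $\gamma$,*

$$|\gamma-e|\le\frac{\rho M\,\ell_c(\gamma)}{r^2\min(r,r_c)}\left[1+C\frac\rho M\ln\frac M\rho\right].\tag{31}$$

Inequality (3) follows from (18) and $r>r_+$.

Suppose in particular that the particle starts with a bound orbital energy, $e\le1$. Then (3) gives $\gamma-1\le C\rho/M$, and (23) gives $\ell_c(\gamma)\le r_{\rm mb}+C\rho$. The terminal speed satisfies $v_\infty^2\le2(\gamma-1)$, so

$$v_\infty\le\left(\frac{2\rho M r_{\rm mb}}{r_+^3}\right)^{1/2}\left[1+C\frac\rho M\ln\frac M\rho\right].\tag{32}$$

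The leading factor is $\sqrt{\rho/M}$ for $a=0$ and $(2+\sqrt2)\sqrt{\rho/M}$ for $a=M$.

### C. Optimality

Fix $a$, $\gamma\ge1$ and $r_0\in(r_+,r_c)$. Consider equatorial motion with $\sigma=\pm\rho\lambda_2$ and $U_3=-\ell/r$, a configuration preserved by reflection symmetry. Equality holds in (7), and we choose the spin direction for which

$$\gamma=e+\frac{\rho\ell}{r^3}.$$

The conserved quantity associated with the Killing vector $\partial_\phi+a\partial_t$ is then $-(\ell+\rho e)$ per unit mass. As in [6], it follows that $\ell=\ell_0/(1-\rho^2/r^3)$ for a constant $\ell_0$. Since $\Pi=r^2e+a\ell$,

$$r^2\Delta\,U_1^2=\Pi^2-N^2=R_0(r)+O(\rho r),\qquad R_0=(r^2\gamma+a\ell_0)^2-N(r,\ell_0)^2,$$

uniformly for $r\ge r_0$ as $\rho\to0$.

Take $\ell_0$ slightly below $\ell_c$. On the part of $[r_0,\infty)$ with $r\le5/2$, we have $R_0>0$ by (17) and continuity. For $r\ge5/2$, the condition $\partial_\ell N>a$ is equivalent to $(1-2/r)\ell^2>a^2$, which holds because $\ell^2>5$. Lowering $\ell$ therefore raises $r^2\gamma+a\ell-N$, and $R_0>0$ there too. At large $r$, $R_0=(\gamma^2-1)r^4+2r^3+O(r^2)$. So $R_0/r^3$ has a positive lower bound on $[r_0,\infty)$.

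For small $\rho$, the solution launched outward from $r_0$ consequently has $U_1>0$ throughout. By (11), $u_1=(1+\alpha\rho^2)U_1$ and $u\cdot u=-1+O(\rho^2)$. The solution is thus timelike and escapes. At launch,

$$\gamma-e=\frac{\rho\,\ell_0}{r_0^3-\rho^2}.$$

Letting $\rho\to0$ and then $\ell_0\to\ell_c$ shows that *the leading coefficient in (31) is optimal for every $a$, every $\gamma\ge1$ and every $r\in(r_+,r_c)$*. The further limits $r_0\to r_+$ and $\gamma\to\infty$ prove optimality in (3).

For (32), take $\ell_0$ just below $r_{\rm mb}$ and $\gamma=1+\rho\ell_0/(r_0^3-\rho^2)$, so that $e=1$ at launch. Raising $\gamma$ above $1$ only increases $R_0$, so the particle still escapes. The same limits in $\rho$, $\ell_0$ and $r_0$ show that (32) is optimal.

## VI. EXTENDED BODIES

A real clump has higher multipole moments. In Dixon's theory [2] these add a force $\mathcal F^\mu$ and a torque $\mathcal N^{\mu\nu}$ to the right sides of (1). Condition (2) is retained, and $E$ is still exactly conserved, but $m$ and $\rho$ may vary. Equations (7)–(9) remain valid at each event.

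Normalize $\tau$ by $u\cdot U=-1$, and let $|\cdot|$ be the Euclidean norm in the rest frame of $U$.

**Theorem 2.** *There are absolute constants $\eta_0>0$ and $C$ with the following property. Suppose that a body escapes on a timelike worldline along which*

$$\rho\Gamma\le\eta M,\qquad|\mathcal F|\le\frac{\eta m\Gamma}{M},\qquad|\mathcal N|\le\eta m,\tag{33}$$

*where $0<\eta\le\eta_0$. Then at each event, with $\bar\gamma=\max(1,E/m)$,*

$$\left|\frac Em-e\right|\le\frac{\rho M\,\ell_c(\bar\gamma)}{\min(r,3M)^3}\left[1+C\eta\ln\frac1\eta\right].\tag{34}$$

*Proof.* Passing from the boosted frame to the rest frame multiplies the components of a vector or a two-form by at most $C\Gamma$, and so does the reverse passage. Hence $|{*F}|\le C\rho\Gamma^2$. Also $|u|\le\sqrt2$, because $u$ is timelike. Therefore $g=m^{-1}DP/d\tau$ satisfies $|g|\le C\eta\Gamma$.

The part of $g$ normal to $U$ is $f$, and $d\ln m/d\tau=-U\cdot g$. Differentiating (2) gives

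$$X=u-U=-\frac{\mathcal NU}{m}-({*W})g,$$

so $|X|\le C\eta$. Thus (12) holds, and $|(\ln m)'|\le C\eta\Gamma$ for $r\le6$.

Apply section V B from the given event, with the fixed number

$$\gamma=\bar\gamma\left[1+C_1\eta\ln\frac1\eta\right].$$

On an arc that satisfies (26) and $E/m\le\gamma$, inequality (29) limits the change of $\ln m$ to $C_2\eta\ln(1/\eta)$, where $C_2$ is independent of $C_1$. Choose $C_1=4C_2$. For small $\eta$, $E/m$ then stays strictly below $\gamma$ until the arc (26) ends, and (30) follows at the given event.

By (18) and (23), $\ell_c(\gamma)\le[1+C\eta\ln(1/\eta)]\,\ell_c(\bar\gamma)$. Equations (7) and (8), with $r_c\ge3$, complete the proof. ∎

If the mass tends to $m_\infty$, the terminal Lorentz factor is $E/m_\infty$. Any gain beyond (34) must therefore be paid for by a decrease in the body's own rest mass.

## VII. DISCUSSION

For motion along the axis, $U_\perp=0$ and (7) reduces to Wald's expression [5],

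$$|\gamma-e|\le\frac{2Mar\rho}{(r^2+a^2)^2}\le\frac{\rho}{2M},$$

which is independent of the speed. For the data of [4], namely $a=M$, $r=5M$ and $\rho=2M$, the gain is $5/169\approx0.03$. This agrees with the finding there that the spin has no visible effect at Lorentz factors of $100$ or more.

That suppression at high speed is special to the axis. In general the largest gain is proportional to $\gamma$, and for a maximal Kerr hole it approaches $16\gamma$ times the largest axial gain. Nevertheless, (3) limits the gain to a fraction $8\rho/M$ of the terminal energy at leading order, on every escaping orbit.

The result can also be stated in terms of motion relative to a free observer. Let a clump be launched with speed $V_0$, defined by its momentum, relative to an observer of specific energy $e_{\mathcal O}$. Since $\xi\cdot\xi\le1$ in the exterior, the part of $\xi$ normal to the observer has length at most $\sqrt{e_{\mathcal O}^2+1}$. This bounds $e$, and for small $\rho/M$ inequality (3) gives

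$$\gamma\le\frac{e_{\mathcal O}+V_0\sqrt{e_{\mathcal O}^2+1}}{(1-9\rho/M)\sqrt{1-V_0^2}}.$$

At $\rho=0$ this is Wald's limit on the Penrose process [15], which thus extends to spinning fragments on arbitrary orbits.

We have not evaluated the constants $\eta_0$ and $C$, and we do not claim that the logarithm in the error term is necessary. When $\rho$ is comparable to $M$, only the exact pointwise bounds (7)–(9) are asserted. Electromagnetic forces, which enter the magnetized model of [3], are not included.

Within these limits, the conclusion of [4] holds for all orbits, spin directions and energies. The spin-curvature coupling cannot supply a substantial part of the energy of a relativistic clump with $\rho\ll M$, and it can accelerate bound matter only to speeds of order $\sqrt{\rho/M}$.
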